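# Convergent expansions for the virial coefficients of the resonant Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the Born approximation for the virial coefficients of the two-component Fermi gas into an exact expansion. For any range parameter $R^*>0$ and any scattering length, the expansion of every virial coefficient in two-body $T$ matrices converges absolutely, and its sum is an entire function of $\lambda/R^*$. At unitarity we derive the terms of first and second order in $\lambda/R^*$ for all coefficients, and evaluate the fourth coefficient in closed form. For $R^*=0$ we show that the Born series already diverges for the third coefficient. The same diagrams, taken with explicit weights, nevertheless converge exponentially to the exact third and fourth coefficients at every scattering length, including unitarity.

## I. INTRODUCTION

At high temperature, the crossover from fermionic atoms to bosonic dimers is described by the virial expansion in the fugacity. The second coefficient is given by the Beth–Uhlenbeck formula [1], and the third follows from the three-body problem [2–4]. The fourth has proved much harder. Fits to experiments at unitarity gave an interaction part $\Delta b_4\approx0.096$ [5].

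Ngampruetikorn, Parish and Levinsen [6] approached this problem through the two-channel model, which is perturbative near a narrow resonance [7]. Keeping four-body diagrams with at most four $T$ matrices, they estimated $\Delta b_4\approx0.06$ at unitarity for $R^*=0$. They also expanded $\Delta b_3$ to second order, and $\Delta b_4$ to first order, in $\lambda/R^*$.

Later work has concentrated on $R^*=0$. Path-integral Monte Carlo gave $\Delta b_4=0.078(18)$ [8]. A determinant formula conjectured by Endo and Castin gave $0.0620(8)$ [9]. Hou and Drut obtained $0.062(2)$, as well as $\Delta b_5$, by extrapolating in the Trotter step [10]. To our knowledge, none of these schemes has a published proof of convergence to the exact coefficient, and Ref. [6] remains the only calculation of $\Delta b_4$ at finite $R^*$.

Here we sum the expansion of Ref. [6] to all orders. For $R^*>0$ we prove that it converges in every particle sector, however broad the resonance. For $R^*=0$ we obtain an exact formula for $\Delta b_4$ throughout the crossover, with an exponentially small truncation error. The latter result uses stability bounds of Moser and Seiringer [11,12]. Goto has recently proved stability for all particle numbers [13], but we need the stronger relative bounds of Refs. [11,12].

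Section II defines the model and Sec. III gives the diagrams. Sections IV and V treat $R^*>0$ and $R^*=0$, respectively, and Sec. VI concludes. The appendices contain operator estimates and integrals.

## II. TWO-CHANNEL MODEL

We set $\hbar=m=k_BT=1$, so that the thermal wavelength is $\lambda=\sqrt{2\pi}$. The Hamiltonian is

$$
\hat H=\sum_{\mathbf k\sigma}\frac{k^2}{2}\hat c^\dagger_{\mathbf k\sigma}\hat c_{\mathbf k\sigma}
+\sum_{\mathbf p}\Big(\omega_0+\frac{p^2}{4}\Big)\hat b^\dagger_{\mathbf p}\hat b_{\mathbf p}
+\frac{g}{\sqrt V}\sum_{\mathbf k\mathbf p}e^{-\delta k^2}\big(\hat b^\dagger_{\mathbf p}\hat c_{\frac{\mathbf p}2+\mathbf k\uparrow}\hat c_{\frac{\mathbf p}2-\mathbf k\downarrow}+\text{h.c.}\big).\tag{1}
$$

We put $\omega_0=\nu+g^2\int d^3k\,(2\pi)^{-3}e^{-2\delta k^2}/k^2$ and remove the regulator, $\delta\to0$, at fixed

$$
\gamma=\frac{g^2}{4\pi}=\frac1{R^*},\qquad \nu=-\frac1{aR^*},\qquad \eta\equiv\frac{\lambda}{\pi R^*}=\sqrt{\frac2\pi}\,\gamma .
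$$

In this limit the dimer propagator in imaginary time is $D(\tau)e^{-\tau p^2/4}$, where

$$
\int_0^\infty d\tau\,e^{-s\tau}D(\tau)=\frac1{s+\gamma\sqrt s+\nu}.\tag{2}
$$

For every $\delta>0$, $D$ is the survival amplitude of a bare molecule under a two-body Hamiltonian bounded below by $-|\nu|$. Hence $0\le D(\tau)\le e^{|\nu|\tau}$, uniformly in $\delta$.

As in Ref. [6], the virial coefficients are defined by

$$
-\Omega=\frac V{\lambda^3}\sum B_{N_\uparrow N_\downarrow}z_\uparrow^{N_\uparrow}z_\downarrow^{N_\downarrow},
$$

so that $\Delta b_3=B_{21}$ and $\Delta b_4=B_{31}+B_{22}/2$. We fix $N_\uparrow\ge N_\downarrow\ge1$, write $N=N_\uparrow+N_\downarrow$, and usually omit the indices of $B$. The symbols $C,c$ denote positive constants that depend only on $N$ and, in Sec. V and the appendices, on $\lambda/a$.

## III. DIAGRAMMATIC EXPANSION

For $\delta>0$ the coupling is a bounded operator at fixed particle number. The linked-cluster expansion of $B$ in $g$ then converges absolutely and may be reordered.

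Following Refs. [3,4], we let lines wind around the thermal circle, so that their durations are arbitrary positive numbers. A *bubble* is a pair of atom lines with the same endpoints and the same duration. We absorb all bubbles into $D$. The formulas below are written for $\delta=0$, a limit justified in Sec. IV A.

The ring made only of dimers and bubbles gives

$$
B^{[0]}=\delta_{N_\uparrow N_\downarrow}\frac{2^{3/2}}{N_\downarrow^{5/2}}\Phi(N_\downarrow),\qquad
\Phi(\tau)=D(\tau)+\frac\gamma2\int_0^\tau\frac{D(\tau')\,d\tau'}{\sqrt{\pi(\tau-\tau')}}.\tag{3}
$$

Every other diagram has $n\ge1$ dimer lines, that is, $n$ two-body $T$ matrices. Dimer $j$ forms at time $\theta_j\in[0,1)$ and lasts for a time $\tau_j$. Its two atoms then propagate for times $u_j$ and $d_j$ and enter dimers $\pi_\uparrow(j)$ and $\pi_\downarrow(j)$, where the $\pi_\sigma$ are permutations. The durations satisfy

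$$
\theta_j+\tau_j+u_j\equiv\theta_{\pi_\uparrow(j)}\pmod 1,\qquad \sum_j(\tau_j+u_j)=N_\uparrow ,
$$

and likewise for $d_j$ and $N_\downarrow$.

Assign to each line $l$ its duration divided by its mass, $r_l=\tau_j/2$, $u_j$ or $d_j$. The $n+1$ Gaussian loop integrals give $(2\pi)^{-3(n+1)/2}U^{-3/2}$, where

$$
U=\sum_{\text{spanning trees }\mathcal T}\ \prod_{l\notin\mathcal T}r_l
$$

is the Symanzik polynomial of the graph. The fermionic sign is $\operatorname{sgn}\pi_\uparrow\operatorname{sgn}\pi_\downarrow$, times $-1$ for each passage of an atom line through time zero. The number of such passages has the parity of $N$. Since $g^2(2\pi)^{-3/2}=\eta$, we obtain

$$
B^{[n]}=\frac{(-1)^N\eta^n}{n!}\sum_{\pi_\uparrow,\pi_\downarrow}\operatorname{sgn}\pi_\uparrow\operatorname{sgn}\pi_\downarrow\int d^n\theta\,d^n\tau\sum_{\{u_j,d_j\}}\frac{\prod_jD(\tau_j)}{U^{3/2}},\tag{4}
$$

where only connected diagrams without bubbles are included.

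## IV. FINITE EFFECTIVE RANGE

### A. Convergence to all orders

Our first result holds for all $N_\uparrow,N_\downarrow$, all $a$ and all $R^*>0$:

$$
\boxed{\;B=\sum_{n\ge0}B^{[n]},\qquad |B^{[n]}|\le e^{N|\nu|/2}\,\frac{(C\eta)^n}{\Gamma(n/2)}\quad(n\ge1).\;}\tag{5}
$$

Moreover, $B$ is an entire function of $(\gamma,\nu)$, with $|B|\le Ce^{C(|\gamma|^2+|\nu|)}$. The expansion in powers of $\lambda/R^*$ therefore has infinite radius of convergence, both at fixed $\nu$ and at fixed $a$.

The proof uses Hepp's ordering of Feynman parameters [14], with estimates that are uniform in $n$. The $2n$ vertices divide the thermal circle into intervals, whose lengths we order as $\epsilon_1\le\dots\le\epsilon_{2n}$. Let $\mathcal G_i$ be the subgraph of lines that cover only intervals among the $i$ shortest, and let $\ell_i$ be its number of loops. Then $\ell_0=0$ and $\ell_{2n}=n+1$. We claim that

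$$
\ell_i\le i/2\qquad(i<2n).\tag{6}
$$

For $i<2n$, each component of $\mathcal G_i$ lies within a run of consecutive intervals, so its vertices are ordered in time. The graph is trivalent, so a component with $v$ vertices and $e$ external legs has $1+(v-e)/2$ loops. The incoming lines of its first vertex and the outgoing lines of its last vertex are external, which gives $e\ge2$.

Suppose that $e=2$. The only incoming line is then a dimer, which dissociates at the first vertex. The second vertex must recombine the same two atoms, and this is an excluded bubble. Hence $e\ge3$, and the component has at most $(v-1)/2$ loops. A run of $r$ intervals contains $r+1$ vertices, and therefore at most $r/2$ loops. This proves Eq. (6).

Now choose a spanning tree that contains a spanning forest of every $\mathcal G_i$. Exactly $\ell_i-\ell_{i-1}$ lines of $\mathcal G_i\setminus\mathcal G_{i-1}$ lie outside this tree, and each has $r_l\ge\epsilon_i/2$. Summation by parts gives

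$$
2^{n+1}U\ge\prod_i\epsilon_i^{\ell_i-\ell_{i-1}}
=\epsilon_{2n}\prod_i\epsilon_i^{1/2}\prod_{i<2n}\Big(\frac{\epsilon_{i+1}}{\epsilon_i}\Big)^{i/2-\ell_i}
\ge\frac1{2n}\prod_i\epsilon_i^{1/2},\tag{7}
$$

where we used Eq. (6) and $\epsilon_{2n}\ge1/2n$.

Ordering the vertices in time removes the factor $1/n!$ in Eq. (4). A time-ordered diagram is specified by the number of dimers at time zero, the event at each vertex, and the permutation that closes the trace. Only $N$ atoms are present at any time, so there are at most $N\,N!\,N^{4n}$ such diagrams.

Since $\sum_j\tau_j\le N/2$, we have $\prod_jD(\tau_j)\le e^{N|\nu|/2}$. The remaining integral is over the interval lengths, now taken in their order around the circle:

$$
\int d^{2n}\epsilon\;\delta\Big(1-\sum_i\epsilon_i\Big)\prod_i\epsilon_i^{-3/4}=\frac{\Gamma(1/4)^{2n}}{\Gamma(n/2)} .
$$

Together these estimates give the bound in Eq. (5).

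The regulator only decreases the positive momentum integrands, so the same bound holds for all $\delta>0$. In Eq. (3) it only decreases the convolution kernel. Dominated convergence therefore justifies $\delta\to0$, and proves the equality in Eq. (5).

For complex parameters we expand Eq. (2):

$$
D(\tau)=\sum_{j,k\ge0}\binom{j+k}{j}\frac{(-\gamma)^j(-\nu)^k\,\tau^{j/2+k}}{\Gamma(1+j/2+k)} .
$$

The sum of the moduli increases with $\tau$. Its Laplace transform is at most $4/s$ at $s=1+4|\gamma|^2+4|\nu|$, and hence $|D(\tau)|\le4e^{s\tau}$. Repeating the estimate above shows that $\sum_nB^{[n]}$ converges locally uniformly in $(\gamma,\nu)$, with the stated growth.

### B. First and second orders at unitarity

For $1/a=0$ we have $\Phi=(1+D)/2$ and

$$
D(\tau)=e^{\gamma^2\tau}\operatorname{erfc}(\gamma\sqrt\tau)=1-\eta\sqrt{2\tau}+\tfrac\pi2\eta^2\tau+\dots
$$

Let $J=N_\uparrow-N_\downarrow$. The diagram with $n=1$ exists for $J>0$, and gives

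$$
B^{[1]}=(-1)^N\eta\int_0^{N_\downarrow}\frac{D(\tau)\,d\tau}{(N_\uparrow N_\downarrow-N\tau/2)^{3/2}} .
$$

For $n=2$ we may set $D=1$. There are two types of diagram.

In the first type, both permutations are transpositions. The differences $i_j=u_j-d_j$ are nonzero integers with $i_1+i_2=J$. With $x_j=u_j+d_j$, we have $\tau_1+\tau_2=(N-x_1-x_2)/2$ and $4U=Nx_1x_2-i_2^2x_1-i_1^2x_2$. The time integral is

$$
\mathcal R(i_1,i_2)=\int_{x_j>|i_j|}\frac{(N-x_1-x_2)_+\,dx_1dx_2}{(Nx_1x_2-i_2^2x_1-i_1^2x_2)^{3/2}} .
$$

In the second type, one permutation $\pi_\sigma$ is the identity. The $\sigma$ atoms form two loops with positive winding numbers $n_1+n_2=N_\sigma$. The two lines of the other species have total duration $N'-\tau_1-\tau_2$, where $N'=N-N_\sigma$. With $x_j=n_j-\tau_j/2$, the time integral is

$$
\mathcal X(n_1,n_2;N')=\int_{0<\tau_j<n_j}\frac{(N'-\tau_1-\tau_2)_+\,d\tau_1d\tau_2}{(Nx_1x_2-n_2^2x_1-n_1^2x_2)^{3/2}} .
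$$

The $\eta^2$ terms of $B^{[1]}$ and $B^{[0]}$ are included by defining

$$
\mathcal R(J,0)=\mathcal R(0,J)=\frac{8}{N^{3/2}}\Big[\arctan\sqrt{\tfrac NJ}-\sqrt{\tfrac NJ}\Big],\qquad \mathcal R(0,0)=\frac{4\pi}{N^{3/2}} .
$$

Collecting terms, we find for every sector

$$
\begin{aligned}
B={}&\delta_{J0}\frac{2^{3/2}}{N_\downarrow^{5/2}}
+(-1)^N\frac{4\eta}{N}\Big[\sqrt{\frac{2}{JN_\downarrow}}-\frac1{\sqrt{N_\uparrow N_\downarrow}}\Big]\\
&+(-1)^N\frac{\eta^2}2\Big[\sum_{i_1+i_2=J}\mathcal R(i_1,i_2)-\sum_\sigma\sum_{n_1+n_2=N_\sigma}\mathcal X(n_1,n_2;N-N_\sigma)\Big]+O(\eta^3).
\end{aligned}\tag{8}
$$

The first square root is omitted when $J=0$, and both sums are finite. The first-order term is also contained in the Gaussian-fluctuation grand potential [15]. For the fifth coefficient it gives $\Delta b_5=-\frac45\big(\frac12+\frac1{\sqrt6}\big)\eta+O(\eta^2)$.

### C. Third and fourth virial coefficients

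The integrals needed for $N=3$ and $N=4$ are evaluated in Appendix C. For $N=3$, Eq. (8) gives

$$
\Delta b_3=-\frac{2\sqrt2}3\eta+\frac{4(5\sqrt3\pi-18)}{27}\eta^2+O(\eta^3).
$$

This agrees with Ref. [6], and checks our signs and symmetry factors. For $N=4$, with $\phi=\arctan(1/\sqrt2)$,

$$
\begin{aligned}
B_{31}&=\Big(1-\frac1{\sqrt3}\Big)\eta+\big(2\sqrt2+20\phi-5\pi\big)\eta^2+O(\eta^3),\\
B_{22}&=\frac12-\frac\eta2+\Big(\frac{61\pi}4-66\phi-6\sqrt2\Big)\eta^2+O(\eta^3).
\end{aligned}
$$

Therefore

$$
\boxed{\;\Delta b_4=\frac14+\frac{9-4\sqrt3}{12}\,\eta+\Big(\frac{21\pi}8-13\phi-\sqrt2\Big)\eta^2+O(\eta^3).\;}\tag{9}
$$

The first two terms agree with Ref. [6]. The new coefficient is approximately $-1.169$, and this is the first order at which dimer–dimer scattering enters.

## V. BROAD RESONANCE

### A. Resummed Born series

We now take $R^*=0$, and consider the sectors $(N_\uparrow,1)$ for all $N_\uparrow$, together with the sector $(2,2)$. These determine $\Delta b_3$ and $\Delta b_4$.

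Label the atoms, and let $G_s=(H_0+s)^{-1}$ be the free resolvent. Let $Q_\alpha$ restrict a wave function to the configurations in which the $\uparrow\downarrow$ pair $\alpha$ coincides. The zero-range Hamiltonian [11,12,16] is defined on antisymmetric states by

$$
(H+s)^{-1}=G_s+G_sQ^\dagger\,\mathsf M(s)^{-1}QG_s .\tag{10}
$$

The Skorniakov–Ter-Martirosian (STM) operator $\mathsf M$ acts on pair amplitudes $\xi=(\xi_\alpha)$, and has elements

$$
\mathsf M_{\alpha\alpha}=\frac{\sqrt{s+h_\alpha}-1/a}{4\pi},\qquad \mathsf M_{\alpha\alpha'}=-Q_\alpha G_sQ^\dagger_{\alpha'}\quad(\alpha\ne\alpha').
$$

Here $h_\alpha$ is the kinetic energy of the pair's center of mass and of the other atoms. All quadratic forms are understood to be closed.

We group the pairs into *pairings*. For $N_\downarrow=1$, each pair is a pairing. For $\uparrow$ atoms $1,2$ and $\downarrow$ atoms $3,4$, the pairings are $\{13,24\}$ and $\{14,23\}$. Write $\mathsf M=\mathsf M_0-K$, where $K$ contains the elements between different pairings.

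In the $(2,2)$ sector, a block of $\mathsf M_0$ describes two independent pairs. Indeed, in their joint $s$-wave channel it is the boundary form of the Robin Laplacian on a quarter plane. The corner has zero capacity, so closing the form imposes no further condition there.

The diagrams are those of Eqs. (3) and (4), with the positive functions

$$
\Phi(\tau)=\tfrac12e^{\tau/a^2}\operatorname{erfc}(-\sqrt\tau/a),\qquad
\eta D(\tau)\to\sqrt{\tfrac2\pi}\Big[\frac1{\sqrt{\pi\tau}}+\frac{2\Phi(\tau)}a\Big].
$$

Let $B_k$ be the sum of the diagrams in which the pairing changes $k$ times per thermal period. Thus $B_0=B^{[0]}$. For $N_\downarrow=1$, we simply have $B_k=B^{[k]}$. For $(2,2)$, $B_k$ is a finite sum of diagrams with $k\le n\le2k$.

Our second result holds for every $1/a$. The thermodynamic limit of $B$ exists, $|B_k|\le C^{k+1}$, and

$$
\boxed{\;B=\int_0^\infty dy\,e^{-y}\sum_{k\ge0}\frac{B_k\,y^k}{k!}.\;}\tag{11}
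$$

Furthermore, for every sufficiently small fixed $\kappa>0$,

$$
\Big|B-\sum_{k=0}^{n}w_k(\kappa n)B_k\Big|\le Ce^{-c\kappa n},\qquad w_k(y)=\int_0^y\frac{e^{-y'}y'^k}{k!}\,dy' .\tag{12}
$$

The weights are those of Borel summation [17], a variant of which has been applied to the many-body ladder series [18].

### B. Divergence of the unweighted series

The weights cannot be omitted. Consider $B_{21}$ at unitarity. In the center-of-mass frame, $\mathsf M_0^{-1}K$ acts on antisymmetric amplitudes with the kernel

$$
-\frac{4\pi}{\sqrt{s+3p^2/4}\;(s+p^2+p'^2+\mathbf p\cdot\mathbf p')}
$$

and measure $d^3p'/(2\pi)^3$. By Eq. (13) below, $B_k$ is $3^{3/2}$ times the inverse Laplace transform of $-k^{-1}\partial_s\operatorname{Tr}(\mathsf M_0^{-1}K)^k$.

The integrand of this trace is homogeneous of degree $-3k$ in the momenta and $\sqrt s$. Its $s$ derivative is therefore a total divergence. The surface term is $-1/2s$ times the coefficient of the logarithmic divergence of the trace. We compute that coefficient at $s=0$, where the kernel is diagonal on the partial waves $p^{-2+iS}Y_{\ell m}$, with real eigenvalues $-f_\ell(S)$. Hence

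$$
B_k=\frac{3^{3/2}(-1)^k}{2k}\sum_\ell(2\ell+1)\int_{-\infty}^\infty\frac{dS}{2\pi}f_\ell(S)^k,\qquad
f_0(S)=\frac4{\sqrt3}\frac{\sinh(\pi S/6)}{S\cosh(\pi S/2)} .
$$

Formally summing over $k$ gives the known logarithmic representation of $\Delta b_3$ [19]. For even $k$, however, all partial waves contribute positively, and $f_0(0)=2\pi/3\sqrt3>1$. Thus $B_k\ge ck^{-3/2}(2\pi/3\sqrt3)^k$ for even $k$, and the Born series diverges.

### C. Convergence of the resummed series

We now prove Eqs. (11) and (12). Place the atoms in a periodic box of side $L\ge L_0$, and define $\mathsf M_t=\mathsf M_0-tK$. Appendix B shows that there are $s_0\ge1$ and $\varepsilon>0$, independent of $L$, such that

$$
\|\mathsf M_t(s)^{-1}\|\le C\qquad\text{for}\qquad |\arg(s-s_0)|\le\tfrac\pi2+\varepsilon,\quad |t-\tfrac12|\le\tfrac12+\varepsilon .
$$

This bound holds on antisymmetric amplitudes. For $|t|\le\varepsilon$ it holds on all amplitudes.

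*Analyticity in $t$.* With $p=3N$, define

$$
Z(t)=Z_{\rm free}+(-1)^p\int\frac{ds}{2\pi i}\,e^{s}\operatorname{Tr}\partial_s^p\big[\mathsf M_t^{-1}\partial_s\mathsf M_t\big].\tag{13}
$$

The contour runs upward along the boundary of the sector, and the trace is over antisymmetric amplitudes.

To bound the trace, let $\Lambda=s_0+h$. For $j\ge1$, the elements of $\partial_s^j\mathsf M_t$ are multiples of $Q_\alpha G_s^{j+1}Q_{\alpha'}^\dagger$. Summing over the relative momentum gives

$$
Q_\alpha|G_s|^{j+1}Q_\alpha^\dagger\le C\Lambda^{1/2-j}\le C\Lambda^{-j/2}.
$$

By the Cauchy–Schwarz inequality, $\partial_s^j\mathsf M_t=\Lambda^{-j/4}X_j\Lambda^{-j/4}$ with $X_j$ uniformly bounded. Each term in Eq. (13) contains $p+1$ derivatives. Hölder's inequality bounds its trace norm by $C\operatorname{Tr}\Lambda^{-(p+1)/2}\le CL^{3N}$.

Hence $Z(t)$ is analytic and $O(L^{3N})$ on the disk $|t-\frac12|\le\frac12+\varepsilon$. Equation (10), the identity $\partial_s\mathsf M=QG_s^2Q^\dagger$, cyclicity of the trace and $p$ integrations by parts show that $Z(1)=\operatorname{Tr}e^{-H}$.

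Define $B(t;L)$ by the usual expansion of the logarithm of the grand partition function, with each $Z$ replaced by $Z(t)$. It is analytic and $O(L^{3N})$ on the same disk. Its value at $t=1$ is the exact virial coefficient of the box.

*Taylor coefficients.* For $k\ge1$, the $t^k$ term of Eq. (13) comes from $-k^{-1}\partial_s\operatorname{Tr}(\mathsf M_0^{-1}K)^k$. In imaginary time this is a closed chain of $k$ segments, each with a fixed pairing. In each segment, one or both pairs of the pairing scatter through a single $T$ matrix.

Apart from the permutation sign, all integrands are positive, so Tonelli's theorem justifies the passage from energy to time. The resulting identity holds at every temperature by continuity: after rescaling the times, the integrands are dominated by those for $|a|$ and a lower temperature.

In our sectors, at most one connected component of a diagram can change its pairing. The logarithm therefore cancels the disconnected diagrams separately at each order in $t$. The coefficient $B_k(L)$ of $t^k$ in $B(t;L)$ is thus the sum of the connected diagrams in the box. These include bubbles that wind around the box, which represent the finite-size correction to the $T$ matrix.

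*Finite-size corrections.* At fixed times, a diagram in the box is a sum over the spatial winding numbers $\omega$ of its loops. Each term is the infinite-volume integrand times $e^{-L^2S_\omega}$, where $L^2S_\omega$ is the minimum of $\sum_l|\Delta\mathbf x_l|^2/2r_l$ over the vertex positions. The terms with $\omega=0$ sum to $B_k$.

If $\omega\ne0$, some simple cycle has total displacement at least $L$. Since $\sum_lr_l\le N$, the Cauchy–Schwarz inequality gives $S_\omega\ge1/2N$. It follows that

$$
e^{-L^2S_\omega}\le e^{-L^2/4N}\,e^{-(L/\sqrt2)^2S_\omega}.
$$

The winding terms are therefore bounded by $e^{-L^2/4N}$ times the sum of the moduli of all diagrams in a box of side $L/\sqrt2$.

That sum is the $t^k$ coefficient of Eq. (13) with the trace taken over *symmetric* amplitudes. Cauchy's estimate on $|t|=\varepsilon$ bounds it by $C^{k+1}L^{3N}$. Applied at one fixed $L$, the same bound controls the terms with $\omega=0$. We conclude that

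$$
|B_k|\le C^{k+1},\qquad |B_k(L)-B_k|\le C^{k+1}L^{3N}e^{-L^2/4N}.\tag{14}
$$

*Summation.* Cauchy's formula on the circle $|t-\frac12|=\frac12+\varepsilon$ gives

$$
B(1;L)-\sum_kw_k(y)B_k(L)=\oint\frac{dt}{2\pi i}\,\frac{B(t;L)}{t-1}\,e^{-y(1-1/t)} .
$$

On this circle, $\operatorname{Re}(1-1/t)\ge c$. Put $\Sigma(y)=\sum_kw_k(y)B_k$. Using Eq. (14), we obtain

$$
|B(1;L)-\Sigma(y)|\le CL^{3N}\big(e^{-cy}+e^{Cy-L^2/4N}\big).
$$

Choose a small fixed $\kappa_0>0$. For $\kappa_0L^2\le y\le2\kappa_0L^2$, the right-hand side is at most $Ce^{-cy}$, with new constants. Comparing two values of $y$ at the same $L$ shows that $|\Sigma(y)-\Sigma(y')|\le Ce^{-cy}$ for $y\le y'\le2y$.

Thus $\Sigma(y)$ converges exponentially as $y\to\infty$, and $B(1;L)$ has the same limit as $L\to\infty$. This proves Eq. (11). Finally, $w_k(y)\le y^{k+1}/(k+1)!$, so the terms with $k>n$ in $\Sigma(\kappa n)$ sum to at most $C(C\kappa)^n$. This proves Eq. (12).

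## VI. CONCLUSION

The $T$-matrix expansion of Ref. [6] is not restricted to narrow resonances. For $R^*>0$ it converges to every virial coefficient, faster than any geometric series. For $R^*=0$ it can diverge, but its Borel sum gives the exact third and fourth coefficients. Equations (5) and (11) thus determine $\Delta b_4$ at every scattering length and every $R^*\ge0$, without a conjecture or an uncontrolled extrapolation.

Several questions remain open here. We have not evaluated Eq. (12) numerically or computed its constants, so we give no new numerical value of $\Delta b_4$ at $R^*=0$. At $R^*=0$ our proof does not cover $N\ge5$ with two or more atoms of each spin. We treat the zero-range Hamiltonian directly, and do not prove that the limit $R^*\to0$ can be interchanged with the summation. Finally, our results concern individual coefficients, and not the convergence of the series in the fugacity.

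## APPENDIX A: BOUNDS ON THE STM OPERATOR

We show that, for real $s\ge s_0$ and $L\ge L_0$,

$$
\mathsf M_0\ge c\sqrt s,\qquad \pm K\le C\mathsf M_0,\qquad \mathsf M\ge c\,\mathsf M_0 .\tag{A1}
$$

The last inequality is restricted to antisymmetric amplitudes. We begin in infinite volume with $1/a=0$.

For $N_\downarrow=1$, set $W=\mathsf M_0=\sqrt{s+h}/4\pi$. Theorem 1 of Ref. [11] states that $K\le\Lambda_1W$ on antisymmetric amplitudes, where $\Lambda_1<1$ for equal masses.

For $(2,2)$, let $\mathbf P_1,\mathbf P_2$ be the total momenta of the two pairs in a pairing. Set $\mu^2=[s+(P_1^2+P_2^2)/4]/2$ and $W=\mu/4\pi$. In terms of the relative momenta, the block of $\mathsf M_0$ has diagonal part $\sqrt{2\mu^2+q^2}/4\pi$ and off-diagonal kernel $-1/(2\mu^2+q^2+q'^2)$.

Following Ref. [12], we apply the Schur test with the function $1/(q^2+\mu^2)$. It bounds the off-diagonal part by $(\sqrt{2\mu^2+q^2}-\mu)/4\pi$, so that $\mathsf M_0\ge W$. Sections 4.2, 4.3 and 5 of Ref. [12] show that $K\le2\Lambda_2W$ on antisymmetric amplitudes, with $\Lambda_2<1/2$. The inequalities $\Lambda_1<1$ and $\Lambda_2<1/2$ are obtained in Refs. [11,12] by numerically maximizing explicit functions.

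This gives the first and third inequalities in Eq. (A1). For the second, fix the total momentum and the momenta of the atoms belonging to neither of the two colliding pairs. Each element of $K$ then has a kernel bounded by $2/(p^2+p'^2)$:

- For $N_\downarrow=1$, $\mathbf p$ and $\mathbf p'$ are the momenta of the two exchanged atoms.
- For $(2,2)$, they are the values of $(\mathbf P_1-\mathbf P_2)/2$ in the two pairings.

In both cases $|\mathbf p|\le CW$. The Schur test with the function $1/p^2$ and the identity

$$
\int\frac{d^3p'}{p'^2(p^2+p'^2)}=\frac{2\pi^2}{p}
$$

give $\pm K\le CW$, without any symmetry assumption. The term $-1/4\pi a$ is absorbed by taking $s_0$ large.

To pass to the box, choose a smooth periodic function $0\le f\le1$ with $|\nabla f|\le C/L$. Let it vanish within $L/8N$ of the cell faces and equal one beyond a distance $L/4N$. For any configuration $X=(\mathbf x_1,\dots,\mathbf x_N)$, the product $\prod_if(\mathbf x_i-\mathbf v)$ equals one for at least one eighth of all shifts $\mathbf v$.

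Normalizing these products gives permutation-symmetric functions $\chi_{\mathbf v}(X)$ with $|\nabla\chi_{\mathbf v}|\le C/L$, whose squares average to one over $\mathbf v$. Each $\chi_{\mathbf v}\xi$ can be regarded as an amplitude in infinite volume.

For any of the forms $\mathsf M$, $\mathsf M_0$ and $K$, compare its value on $\xi$ in the box with the average of its infinite-volume values on $\chi_{\mathbf v}\xi$. The difference has two sources. One is the localization term, whose kernel contains the factor $[\chi_{\mathbf v}(X)-\chi_{\mathbf v}(X')]^2$. The other is the sum over images, for which $|X-X'|\ge L/4N$. Both kernels are bounded by the periodization of

$$
\frac{C}{L^2}|X-X'|^2G_s(X,X')\le\frac{C}{L^2}\,G_{s/2}^2(X,X'),
$$

where the inequality follows from the heat-kernel representation of $G_s$. Since $\|QG_{s/2}^2Q^\dagger\|\le C$, the difference is at most $CL^{-2}\|\xi\|^2$. Equation (A1) therefore holds in all sufficiently large boxes.

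## APPENDIX B: COMPLEX ENERGIES AND COUPLINGS

Fix an antisymmetric $\xi$, and let $F(s)$ denote either $\langle\xi|\mathsf M(s)|\xi\rangle$ or $\langle\xi|\mathsf M_0(s)|\xi\rangle$. For real $s_1\ge s_0$, the spectral theorem for $H_0+s_1$ gives

$$
F(s_1+\zeta)=F(s_1)+\int_0^\infty\frac{\zeta\,\rho(dw)}{w(w+\zeta)},\qquad\rho\ge0 .\tag{B1}
$$

For $\mathsf M_0$, the measure $\rho$ is a sum over pairings. Summing over the relative momentum as in Sec. V C gives

$$
|F'(s_1+\zeta)|\le C(s_1+|\zeta|)^{-1/2}\|\xi\|^2\qquad(|\arg\zeta|\le3\pi/4).\tag{B2}
$$

Let $y\ge0$ and $E=\langle\xi|\mathsf M_0(s_1+y)|\xi\rangle$. By Eq. (A1),

$$
E\ge c\sqrt{s_1+y}\,\|\xi\|^2,\qquad cE\le F(s_1+y)\le CE .
$$

Equations (B1) and (B2) then give $|F(s_1+iy)|\le CE$ and $\operatorname{Im}F(s_1+iy)\ge0$.

To bound the real part, we use, for $A\ge1$,

$$
\frac{y}{w(w+y)}\le\frac{Ay^2}{w(w^2+y^2)}+\frac{4y}{(w+Ay)^2}.
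$$

The first term on the right suffices for $w\le Ay$, and the second for $w>Ay$. Integrating against $\rho$ yields

$$
cE\le A\operatorname{Re}F(s_1+iy)+4yF'(s_1+Ay)\le A\operatorname{Re}F(s_1+iy)+CA^{-1/2}E .
$$

A large fixed $A$ therefore gives $\operatorname{Re}F(s_1+iy)\ge cE$. Both expectation values thus have modulus comparable to $E$, and argument in $[0,\pi/2-c]$.

For $|t-\frac12|\le\frac12$, the angle between $t$ and $1-t$ is at most $\pi/2$. The expectation values of the two terms in $\mathsf M_t=t\mathsf M+(1-t)\mathsf M_0$ then differ in phase by at most $\pi-c$. Hence

$$
|\langle\xi|\mathsf M_t(s_1+iy)|\xi\rangle|\ge cE .
$$

Changing $t$ by $\varepsilon$, or rotating $iy$ by an angle $\varepsilon$, changes this expression by at most $C\varepsilon E$, by Eq. (B2). The lower half-plane follows by complex conjugation. The Lax–Milgram lemma now gives the bound on $\mathsf M_t^{-1}$ used in Sec. V C.

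Without antisymmetry, the estimates for $\mathsf M_0$ are unchanged. Equations (A1) and (B2) still give $|\langle\xi|K|\xi\rangle|\le CE$. The bound therefore holds on all amplitudes for $|t|\le\varepsilon$.

## APPENDIX C: SECOND-ORDER INTEGRALS

If $U(x)$ is affine and positive, then

$$
\int_0^w\frac{(w-x)\,dx}{U(x)^{3/2}}=\frac{2w^2}{\sqrt{U(0)}\,\big[\sqrt{U(0)}+\sqrt{U(w)}\big]^2}.
$$

Applying this to the $\tau_2$ integral gives

$$
\mathcal X(1,1;1)=\int_0^1\frac{2\sqrt{1-\tau}\,d\tau}{(1+\sqrt{3\tau}/2)^2},\qquad
\mathcal X(1,2;1)=\int_0^1\frac{\sqrt{2-2\tau}\,d\tau}{(\sqrt2+\sqrt{\tau+1/2})^2}.
$$

Substitute $\tau=\sin^2\vartheta$ in the first integral and $\tau+\frac12=\frac32\sin^2\vartheta$ in the second. Both become integrals of $\sin\vartheta\cos^2\vartheta\,(1+\frac{\sqrt3}2\sin\vartheta)^{-2}$ up to $\pi/2$. The lower limits are $0$ and $\phi$, and the prefactors are $4$ and $3\sqrt3/2$.

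An integration by parts leaves only elementary terms and $\int d\vartheta/(1+\frac{\sqrt3}2\sin\vartheta)$. The latter equals $\pi/3$ and $6\phi-\pi$ on the two intervals. Thus

$$
\mathcal X(1,1;1)=\frac{56\pi}{9\sqrt3}-\frac{32}3,\qquad
\mathcal X(1,2;1)=9\pi-38\phi-\frac{10\sqrt2}3 .
$$

For the other two integrals at $N=4$, put $v_j=4x_j-1$ and define

$$
I_m=\iint \frac{v_1^m\,dv_1dv_2}{(v_1v_2-1)^{3/2}} .
$$

The $v_2$ integral is algebraic, and the $v_1$ integral gives inverse trigonometric functions.

On the triangle $v_j\ge3$, $v_1+v_2\le14$, we find $I_0=4\pi-20\phi$ and $I_1=8\sqrt2/3-4\phi$. Hence

$$
\mathcal R(1,\pm1)=\frac{7I_0-I_1}4=7\pi-34\phi-\frac{2\sqrt2}3 .
$$

On the square $1\le v_j\le3$, we find $I_0=4\pi-16\phi$ and $I_1=8\sqrt2/3$. Hence

$$
\mathcal X(1,1;2)=2(I_1-I_0)=32\phi-8\pi+\frac{16\sqrt2}3 .
$$

According to Eq. (8), the coefficients of $\eta^2$ are

$$
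\begin{aligned}
B_{21}:&\quad \tfrac12\mathcal X(1,1;1)-\mathcal R(1,0),\\
B_{31}:&\quad \mathcal R(2,0)+\tfrac12\mathcal R(1,1)-\mathcal X(1,2;1),\\
B_{22}:&\quad \tfrac12\mathcal R(0,0)+\mathcal R(1,-1)-\mathcal X(1,1;2).
\end{aligned}
$$

The remaining values are $\mathcal R(1,0)=8\pi/9\sqrt3-8/3$, $\mathcal R(2,0)=\pi/2-\phi-\sqrt2$ and $\mathcal R(0,0)=\pi/2$. Substituting them gives the results of Sec. IV C.
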